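\documentclass{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof that simple cycles have\\ polynomial grid Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The grid Ramsey number $\gr(H,K_k)$ measures how large $N$ must be before every
red/blue coloring of the edges of $K_N\square K_N$ has a red $H$ or a blue $K_k$.
He, Mahabaduge, Pothapragada, Rooney, and Seabold proved that it is polynomial in
$k$ when $H$ is a simple cycle of length $\ell\ge5$. We give a short proof of
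their theorem, using only the deletion of low-degree vertices and a greedy
embedding. It yields $\gr(H,K_k)\le128\ell k^3$, so the exponent does not depend
on the cycle. For every $\ell\ge5$, some simple cycle of length $\ell$ attains
the exponent $3$.
\end{abstract}

\section{Introduction}

For $3$-uniform hypergraphs ($3$-graphs) $F_1$ and $F_2$, let $R(F_1,F_2)$ be the
least number of vertices that forces a $3$-graph to contain $F_1$ or its
complement to contain $F_2$. One well-studied choice of $F_2$ is the star
$S_k^{(3)}$, which consists of all triples through one vertex of a $(k+1)$-set.
Conlon, Fox, He, Mubayi, Suk, and Verstra\"ete \cite{CFHMSV} discovered that
$R(K_4^{(3)},S_k^{(3)})$ is superpolynomial but subexponential in $k$, and their
proof goes through a Ramsey problem on grids.

The \emph{grid graph} $G_{c\times r}=K_c\square K_r$ has vertex set
$[c]\times[r]$, where $(x,y)$ lies in column $x$ and row $y$. Two vertices in one
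row are joined by a \emph{horizontal} edge, and two in one column by a
\emph{vertical} edge. Given a subgraph $H$ of a grid graph, $\gr(H,K_k)$ denotes
the least $N$ for which every spanning subgraph of $G_{N\times N}$ has either a
copy of $H$ or $k$ pairwise nonadjacent vertices in one row or column. Copies must
respect rows and columns (see Definition~\ref{def:embedding}). For the
\emph{square} $G_{2\times2}$, it is shown in \cite{CFHMSV} that
\[
2^{\Omega(\log^2k)}\le\gr(G_{2\times2},K_k)\le2^{O(k^{2/3}\log k)}.
\]
He, Mahabaduge, Pothapragada, Rooney, and Seabold \cite{HMPRS} found that longer
cycles of the following kind behave quite differently.

\begin{definition}[Simple grid subgraph]
A subgraph $H$ of a grid graph is \emph{simple} if any two of its vertices that
share a row or a column are joined by a path of $H$ inside that row or column.
\end{definition}

Their main result \cite[Theorem~1.2]{HMPRS} states that
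$\gr(C,K_k)=k^{O_C(1)}$ for every simple cycle $C$ of length at least $5$. Our
purpose is to give a simpler proof, which also gives a stronger bound.

\begin{theorem}\label{thm:main}
If $C$ is a simple cycle of length $\ell\ge5$, then $\gr(C,K_k)\le128\ell k^3$.
\end{theorem}

The proof in \cite{HMPRS} rests on a supersaturation theorem for an operation
called bridging. Repeated bridging produces the cycles $AC_\ell$, the simple
cycles whose edges are alternately horizontal and vertical, and a further lemma
handles subdivisions. Each bridging doubles the exponent, so the resulting bound
for $AC_\ell$ is $O_\ell(k^{2^{\ell-3}})$.

We instead count only paths with two edges. Many pairs of vertices are joined by
a horizontal edge followed by a vertical one. We prune these pairs until either
member of a surviving pair can step in either direction and give another
surviving pair. The two ends of such a path can then walk around $C$ in opposite
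senses, and wherever they stop, a two-edge path is there to close the cycle.

The closest earlier argument is the separate proof of $\gr(AC_6,K_k)=O(k^3)$ in
\cite[Theorem~4.3]{HMPRS}. We take the count of two-edge paths from it, and its
last step amounts to one round of pruning in two of our four directions. The idea
of embedding a graph by changing one coordinate at a time inside a ``rich''
family of tuples appears in the work of Gao, Janzer, Liu, and Xu \cite{GJLX} on
Tur\'an numbers. Our contribution is the observation that a single fully pruned
family of two-edge paths yields every simple cycle of length $\ell$.

We add three short complements, none of which is needed for
Theorem~\ref{thm:main}. First, pruning recovers the linear bound for simple trees
\cite[Theorem~1.4]{HMPRS} with an explicit constant.

\begin{theorem}\label{thm:tree}
If $T$ is a simple tree on $n$ vertices, then $\gr(T,K_k)\le2nk$.
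\end{theorem}

Second, the exponent in Theorem~\ref{thm:main} cannot be lowered for any $\ell$.
A \emph{corner} of a cycle is a vertex that meets one horizontal and one vertical
edge. A \emph{subdivided square} is a simple cycle of length at least $5$ with
exactly four corners.

\begin{theorem}\label{thm:sharp}
If $C$ is a subdivided square, then $\gr(C,K_k)=\Theta_C(k^3)$.
\end{theorem}

Third, let $C_t^{(3)}$ be the tight cycle, whose edges are the consecutive triples
among $t$ cyclically ordered vertices. We make the exponent in the bound
$R(C_t^{(3)},S_k^{(3)})=k^{O_t(1)}$ of \cite[Corollary~1.3]{HMPRS} independent
of $t$.

\begin{theorem}\label{thm:tight}
Let $t\ge5$. Then $R(C_t^{(3)},S_k^{(3)})$ is at most $256tk^3$ for even $t$, and
at most $128t(k+1)^4$ for odd $t$.
\end{theorem}

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:main} contains
the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:tree}
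and~\ref{thm:sharp} are proved in Section~\ref{sec:sharp}, and
Theorem~\ref{thm:tight} in Section~\ref{sec:hyper}. Section~\ref{sec:further}
lists two questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$. The rows and columns of a grid subgraph are those that
contain one of its vertices.

\begin{definition}[Embedding]\label{def:embedding}
Let $H$ and $G$ be grid subgraphs. An \emph{embedding} of $H$ in $G$ is a map
$\varphi(x,y)=(\varphi_c(x),\varphi_r(y))$ that takes edges of $H$ to edges of
$G$, where $\varphi_c$ is injective on the columns of $H$ and $\varphi_r$ is
injective on its rows. The image is a \emph{copy} of $H$.
\end{definition}

We will view pairs of grid vertices as points of $[N]^4$, so we state the next
definition in any dimension.

\begin{definition}[Lines, cocliques, rich sets]
A \emph{line} in $[N]^d$ is obtained by fixing all coordinates but one. Let
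$\Gamma$ be a graph on $[N]^d$. A \emph{$k$-coclique} of $\Gamma$ is an
independent set of $k$ points on one line. A set $S\subseteq[N]^d$ is
\emph{$s$-rich} if every point of $S$ has at least $s$ neighbors in $S$ on each
of the $d$ lines through it.
\end{definition}

\section{Upper Bounds via Pruning}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We start with the standard
argument for finding a subgraph of large minimum degree, run on all lines at
once.

\begin{lemma}[Pruning]\label{lem:prune}
Let $\Gamma$ be a graph on $[N]^d$ with no $k$-coclique, and let $s$ be a
positive integer. Every $S\subseteq[N]^d$ can be made $s$-rich by deleting fewer
than $dskN^{d-1}$ points.
\end{lemma}

\begin{proof}
As long as some remaining point of $S$ has fewer than $s$ remaining neighbors on
some line through it, delete the point and charge it to that line. A point
charged to a line $L$ has fewer than $s$ neighbors among the points charged to
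$L$ later. Greedy coloring in reverse order therefore splits the points charged
to $L$ into $s$ independent sets, so there are fewer than $sk$ of them. The
number of lines is $dN^{d-1}$.
\end{proof}

\begin{definition}[Hook]
An ordered pair $(p,q)$ of vertices of a grid subgraph $G$ is a \emph{hook} if
$G$ has a horizontal edge $pm$ and a vertical edge $mq$ for some vertex $m$. This
\emph{middle vertex} $m$ is unique, since it lies in the row of $p$ and the
column of $q$.
\end{definition}

\begin{lemma}[A rich family of hooks]\label{lem:hooks}
Let $N=128\ell k^3$, and let $G$ be a spanning subgraph of $G_{N\times N}$ with
no $k$-coclique. There is a nonempty family $\cF$ of hooks such that, for every
$(p,q)\in\cF$,
\begin{itemize}
\item $p$ has at least $\ell$ horizontal and $\ell$ vertical neighbors $p'$ with
$(p',q)\in\cF$, and
\item $q$ has at least $\ell$ horizontal and $\ell$ vertical neighbors $q'$ with
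$(p,q')\in\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prune} with $S=[N]^2$ and $s=N/(4k)$, more than $N^2/2$
vertices of $G$ have at least $N/(4k)$ neighbors in each direction. Counting
hooks by their middle vertices, we find more than
\[
\frac{N^2}{2}\left(\frac{N}{4k}\right)^2=4\ell kN^3
\]
of them. Now consider the graph $G\square G$ on $[N]^4$, in which $(p,q)$ is
adjacent to $(p',q)$ when $pp'\in E(G)$, and to $(p,q')$ when $qq'\in E(G)$. Each
line induces a copy of a row or column of $G$, so there is no $k$-coclique. By
Lemma~\ref{lem:prune} with $d=4$ and $s=\ell$, the set of hooks has a nonempty
$\ell$-rich subset $\cF$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ and $\cF$ be as in Lemma~\ref{lem:hooks}. We must embed $C$ in $G$.

If $C$ lies in one row, greedily choose hooks
$(p_1,q),\dots,(p_{\ell-1},q)\in\cF$ such that $p_1\cdots p_{\ell-1}$ is a
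horizontal path. They share a middle vertex, which completes the cycle. The case
of one column is symmetric.

Otherwise, the corners cut $C$ into \emph{sides}, which are alternately
horizontal and vertical. The number of sides is even, and it is at least four
because two corners cannot share both a row and a column. If there are at least
six sides, let $u,v$ be corners three sides apart. If there are four, then some
side has at least two edges, since $\ell\ge5$; let $u,v$ be its ends. In both
cases, each arc of $C$ from $u$ to $v$ has an interior vertex and an odd number
of sides. So one arc begins and ends horizontally, and the other begins and ends
vertically. Write them as
\[
u\,a_1\cdots a_g\,v\qquad\text{and}\qquad u\,b_1\cdots b_h\,v,
\]
respectively, where $g,h\ge1$ (see Figure~\ref{fig:arcs}).

We embed the paths $P_{i,j}=a_i\cdots a_1\,u\,b_1\cdots b_j$, adding one vertex
at a time and maintaining
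\[
(\varphi(a_i),\varphi(b_j))\in\cF.
\]
For $P_{1,1}$, take any hook in $\cF$ together with its middle vertex. Suppose
that $P_{i,j}$ is embedded and that we wish to add $a_{i+1}$, where $a_ia_{i+1}$
is horizontal. The column of $a_{i+1}$ does not meet $P_{i,j}$. Indeed, if it
did, then by simplicity a vertical path in $C$ would join $a_{i+1}$ to $P_{i,j}$.
This path could not use the edge $a_{i+1}a_i$, so it would pass through $v$,
which is impossible because $v$ is a corner. Now $\varphi(a_i)$ has $\ell$
horizontal neighbors $p'$ with $(p',\varphi(b_j))\in\cF$, and fewer than $\ell$
columns have been used. Sending $a_{i+1}$ to such a neighbor in an unused column
extends the embedding. A vertical step is the same with rows and columns
exchanged, and $b_{j+1}$ is added in the same way.

We arrive at an embedding of $P_{g,h}=C-v$. The vertex $v$ lies in the row of
$a_g$ and the column of $b_h$. The injections $\varphi_c,\varphi_r$ already chosen
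therefore send it to the middle vertex of the hook
$(\varphi(a_g),\varphi(b_h))$, which supplies the last two edges of $C$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={circle,fill=black,inner sep=1.8pt}]
\draw[red,very thick] (0,2)--(0,0)--(1.5,0);
\draw[red,very thick,dashed] (1.5,0)--(3,0)--(3,2);
\draw[thick] (0,2)--(3,2);
\node[dot,label=below:$u$] at (0,0) {};
\node[dot,label=below:$a_1$] at (1.5,0) {};
\node[dot,label=below:$v$] at (3,0) {};
\node[dot,label=above:$b_1$] at (0,2) {};
\node[dot,label=above:$b_2$] at (3,2) {};
\begin{scope}[xshift=6.5cm]
\draw[red,very thick] (0,3)--(0,0)--(1,0);
\draw[red,very thick,dashed] (1,1)--(2,1)--(2,2);
\draw[thick] (1,0)--(1,1);
\draw[thick] (0,3)--(3,3)--(3,2)--(2,2);
\node[dot,label=below:$u$] at (0,0) {};
\node[dot,label=below:$a_1$] at (1,0) {};
\node[dot,label=above:$a_2$] at (1,1) {};
\node[dot,label=right:$v$] at (2,1) {};
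\node[dot,label=left:$b_1$] at (0,3) {};
\node[dot,label=right:$b_2$] at (3,3) {};
\node[dot,label=right:$b_3$] at (3,2) {};
\node[dot,label=above:$b_4$] at (2,2) {};
\end{scope}
\end{tikzpicture}
\caption{A $5$-cycle and $AC_8$. The first hook gives the edges at $u$, and the
last hook gives the dashed edges at $v$.}
\label{fig:arcs}
\end{figure}

\section{Simple Trees and Subdivided Squares}\label{sec:sharp}

For trees, it is enough to prune the grid itself.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $N=2nk$, and let $G$ be a spanning subgraph of $G_{N\times N}$ with no
$k$-coclique. Lemma~\ref{lem:prune} gives a nonempty $n$-rich set
$S\subseteq[N]^2$. We embed $T$ with all its vertices in $S$, starting from any
vertex and adding one leaf at a time. Suppose that the new leaf is attached by a
horizontal edge. Every path in $T$ from this leaf to an earlier vertex uses that
edge, so by simplicity its column contains no earlier vertex. The image of its
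parent has $n$ horizontal neighbors in $S$, and we choose one in an unused
column. Vertical edges are symmetric.
\end{proof}

The lower bound for subdivided squares is a bipartite version of a construction
of Axenovich and Martin \cite{AM}. They found $C_4$-free graphs with $p^3$ parts
of size $2p$ and an edge between every two parts.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:main}, it suffices to show that $\gr(C,K_k)>k^3/8$ for
$k\ge3$. Bertrand's postulate gives a prime $p$ with $k/2\le p<k$. Write
$\mathbb F_{p^2}=U\oplus W$, where $U$ and $W$ are additive subgroups of order
$p$. Index the columns of $G_{p^3\times p^3}$ by $\mathbb F_{p^2}\times U$ and
the rows by $\mathbb F_{p^2}\times W$. Label the vertex in column $(a,\alpha)$
and row $(b,\beta)$ with the unique $(i,j)\in W\times U$ satisfying
\[
ab=\alpha+i+\beta+j.
\]
Join two vertices of a column if they have the same $i$, and two vertices of a
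row if they have the same $j$. Every line is a union of $p$ cliques, so there is
no $k$-coclique.

Suppose that this graph contains a copy of $C$. Its corners are the intersections
of two distinct columns $(a_1,\alpha_1),(a_2,\alpha_2)$ with two distinct rows
$(b_1,\beta_1),(b_2,\beta_2)$. The label $i$ takes constant values $i_1,i_2$ on
the two vertical sides, and $j$ takes constant values $j_1,j_2$ on the two
horizontal sides. Hence
\[
a_rb_s=(\alpha_r+i_r)+(\beta_s+j_s)\qquad\text{for }r,s\in\{1,2\}.
\]
The alternating sum of these equations is $(a_1-a_2)(b_1-b_2)=0$. If $a_1=a_2$,
then $\alpha_1+i_1=\alpha_2+i_2$. As $U\cap W=\{0\}$, this gives
$\alpha_1=\alpha_2$, so the two columns coincide. Likewise, if $b_1=b_2$, then
the two rows coincide. Either case is a contradiction.
\end{proof}

\section{Consequences for Hypergraph Ramsey Numbers}\label{sec:hyper}

Even tight cycles follow from Theorem~\ref{thm:main} through the correspondence
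between grids and $3$-graphs in \cite{CFHMSV}, just as in \cite{HMPRS}. For odd
tight cycles, we prune triangles in links instead of hooks.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\cH$ be a $3$-graph with the stated number of vertices and with no
$S_k^{(3)}$ in its complement.

Suppose that $t$ is even. Split the vertices into two halves, indexing columns
and rows. Join $(x,y)$ to $(x',y)$ when $xx'y\in\cH$, and to $(x,y')$ when
$xyy'\in\cH$. A $k$-coclique would give a star in the complement of $\cH$. So
Theorem~\ref{thm:main} provides a copy
$(x_1,y_1),(x_2,y_1),(x_2,y_2),\dots,(x_1,y_{t/2})$ of $AC_t$, and then
$x_1y_1x_2y_2\cdots x_{t/2}y_{t/2}$ is a tight cycle.

Suppose that $t$ is odd. Put $K=k+1$, so that $V(\cH)=[N]$ with $N=128tK^4$. Let
$L_z$ be the graph on $[N]$ whose edges are the pairs $ab$ with $abz\in\cH$. It
has no independent set of size $K$. Let $S$ be the set of tuples $(a,b,z,c)$ for
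which $abc$ is a triangle of $L_z$. For each $z$, Lemma~\ref{lem:prune} with
$d=1$ gives more than $N/2$ vertices $a$ of degree at least $N/(2K)$ in $L_z$.
Applied again to a set of $N/(2K)$ neighbors of $a$, it gives more than $N/(4K)$
vertices $b$ in this set, each with at least $N/(4K^2)$ neighbors $c$ in it. Thus
$|S|>N^4/(32K^3)=4tKN^3$.

Let $G$ be the spanning subgraph of $G_{N\times N}$ that carries $L_z$ in row $z$
and in column $z$, for each $z$. Lemma~\ref{lem:prune}, applied to $G\square G$,
gives a nonempty $t$-rich set $\cF\subseteq S$. Start from any
$(v_1,v_2,v_3,v_4)\in\cF$, so that $v_1v_2v_3,v_2v_3v_4\in\cH$. For
$i=5,\dots,t$, richness lets us replace the entry $v_{i-2}$ by an unused vertex
$v_i$ with $v_{i-2}v_{i-1}v_i\in\cH$, while staying in $\cF$. Since $t$ is odd,
the final tuple is $(v_1,v_2,v_t,v_{t-1})$. It lies in $S$, so $v_{t-1}v_tv_1$
and $v_tv_1v_2$ are edges, and $v_1\cdots v_t$ is a tight cycle.
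\end{proof}

\section{Further Directions}\label{sec:further}

Theorem~\ref{thm:sharp} settles the order of growth for simple cycles of length
at least $5$ with four corners. For $AC_6$, the bounds of \cite{HMPRS} are
$\Omega(k^2/\log k)$ and $O(k^3)$, and we have not narrowed this gap.

\begin{question}
Is $\gr(C,K_k)=o(k^3)$ for every simple cycle $C$ with at least six corners?
\end{question}

Although the abstract of \cite{HMPRS} omits the word ``simple'', the theorem
stated there assumes simplicity, as does ours. We use it to ensure that each step
of the embedding enters a new row or column.

\begin{question}
Is $\gr(C,K_k)$ polynomial in $k$ for every cycle $C$ that is not simple?
\end{question}

A positive answer would also settle \cite[Question~7.2]{HMPRS}, since the path in
that question closes up to a non-simple $8$-cycle.

\end{document}
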